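\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Bernstein duality beyond polynomial selection]{Bernstein duality beyond polynomial selection: the drifts that have an ancestral selection graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cordero, Hummel and Schertzer showed that a $\Lambda$-Wright--Fisher process with polynomial drift is in Bernstein duality with a Markov chain built on an ancestral selection graph. A non-polynomial drift $d$ requires branchings of unbounded size, so the graph may explode. We determine when this can be avoided, in terms of the errors $E_k(d)$ of best polynomial approximation. If $d(x)/(x(1-x))$ is bounded, a non-explosive graph exists for every $\Lambda$ if and only if $\sum_n\big(n\sum_{k\le n}(k+1)E_k(d)\big)^{-1}=\infty$. For any given $\Lambda$, an explicit integral test locates the critical selection strength up to an absolute factor. If $\Lambda(\{0\})>0$, we find the critical strength exactly, for every continuous drift. These results rest on selection decompositions that are optimal at all scales at once. We also disprove, in every degree at least four, the conjectured equivalence of the two notions of minimal ancestral structure.
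\end{abstract}

\maketitle

{\footnotesize
\noindent{\slshape\bfseries MSC 2020.} Primary: 60J90, 92D15. Secondary: 60J27, 41A10.

\noindent{\slshape\bfseries Keywords.} $\Lambda$-Wright--Fisher process, Bernstein duality, ancestral selection graph, explosion, best polynomial approximation.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

{\bf Forward and backward with polynomial selection.}
Let $\Lambda$ be a non-zero finite measure on $[0,1]$, and let $d$ be a continuous function on $[0,1]$ with $d(0)=d(1)=0$. The $\Lambda$-Wright--Fisher process $X$ with drift $d$ models the frequency of one of two types in an infinite population. Its generator is $\cA f=df'+\cA_\Lambda f$, where
\[
\cA_\Lambda f(x)=\frac{\Lambda(\{0\})}{2}x(1-x)f''(x)+\int_{(0,1]}\big[xf(x+r(1-x))+(1-x)f(x-rx)-f(x)\big]\frac{\Lambda(\mathrm dr)}{r^2}.
\]
Under genic selection, the moments of $X$ can be read off from the ancestral selection graph (ASG) of Krone and Neuhauser \cite{KN}. Gonz\'alez Casanova and Span\`o \cite{GS} extended this moment duality to the drifts $-x(1-x)\sum_i s_ix^i$ with non-increasing $s_i\ge0$; see also \cite{FZ2}.

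Cordero, Hummel and Schertzer \cite{CHS} covered every polynomial drift and every $\Lambda$. They decompose $d$ into interactions, in each of which an individual inherits its type from one of several potential parents. Backward in time an interaction is a branching. The resulting ASG carries a Markov chain of coefficient vectors, and their main theorem, the \emph{Bernstein duality}, expresses the moments of $X$ through this chain. Mutation, random environments and more than two types have since been added \cite{CHV,Hu}, still with polynomial drift.

\smallskip
{\bf Beyond polynomials.}
The first open question of \cite{CHS} asks which functions can be decomposed when interactions of all sizes are allowed. Koskela, {\L}atuszy\'nski and Span\`o \cite{KLS} observed that the Bernoulli factory of Keane and O'Brien \cite{KO} provides such decompositions, and they obtained a Bernstein duality for Lipschitz drifts when $\Lambda=\delta_0$. Koskela and Tough \cite{KT} use this idea in a spatial setting. The factory comes with no bound on the interaction sizes. These sizes matter: if they are too heavy-tailed, the ASG acquires infinitely many lines in finite time and the dual chain ceases to be defined. This suggests three questions.
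\begin{enumerate}
\item[(Q1)] How small can the interactions in a decomposition of $d$ be?
\item[(Q2)] For which drifts does the duality of \cite{CHS} hold for every $\Lambda$?
\item[(Q3)] For which drifts does it hold for a given $\Lambda$?
\end{enumerate}

All three answers involve the distance $E_k(d)$ from $d$ to the polynomials of degree at most $k$. Roughly, interactions of size larger than $k^2$ must occur at a rate of order $E_k(d)$, and this rate can be achieved for all $k$ simultaneously (Theorem~\ref{thm:opt}). For (Q2) this gives a necessary and sufficient condition, close to boundedness of the second derivative (Theorem~\ref{thm:all}). For (Q3) it gives a test valid for every $\Lambda$ (Theorem~\ref{thm:main}), and an exact threshold when $\Lambda(\{0\})>0$ (Theorem~\ref{thm:kingman}). Thus the Lipschitz condition of \cite{KLS} can be relaxed to a logarithmic modulus of continuity for the Wright--Fisher diffusion. In contrast, it is not sufficient for the Bolthausen--Sznitman coalescent, nor for any $\mathrm{Beta}(2-\alpha,\alpha)$-coalescent with $\alpha\le3/2$.

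\smallskip
{\bf Earlier methods.}
The relation between the smoothness of a function and the running time of its Bernoulli factories was studied by Nacu and Peres \cite{NP} and by Holtz, Nazarov and Peres \cite{HNP}. The latter characterise H\"older classes of non-integer order for functions with values in $(0,1)$. From these works we take the use of series of polynomials with non-negative Bernstein coefficients. Here we need arbitrary rates of approximation and functions that vanish at the boundary.

Explosion of pure branching was characterised by Schuh \cite{Sch} and Doney \cite{Do}. For branching with $\Lambda$-coalescence, Foucart and Zhou \cite{FZ1} gave sufficient conditions in both directions and located the transition for regularly varying rates; see also \cite{JZ}, and \cite{Fo,FR} for continuous-state analogues. Our rates come from an arbitrary drift and need not be regular, so we prove the tests that we use. They rely on the standard method of Lyapunov functions.

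\smallskip
{\bf Outline.}
Section~\ref{s2} states the results. Section~\ref{s3} constructs the decompositions, Section~\ref{s4} proves the duality, and Section~\ref{s5} studies explosion. These parts are combined in Section~\ref{s6}. Section~\ref{s7} contains the counterexample on minimality.

\section{Summary of main results}\label{s2}

\textbf{Notation.} We write $\|\cdot\|$ for the supremum norm on $[0,1]$, and $E_k(f)\coloneqq\min_{\deg Q\le k}\|f-Q\|$ for $k\ge0$. Let $b_{i,n}(x)\coloneqq\binom ni x^i(1-x)^{n-i}$ and $\mathrm B_nf\coloneqq\sum_i f(i/n)b_{i,n}$. If $\deg Q\le n$, its Bernstein coefficients $Q[i,n]$ are defined by $Q=\sum_iQ[i,n]\,b_{i,n}$.

Let $\cK$ be the set of concave, non-decreasing, Lipschitz functions $\phi$ on $[0,\infty)$ with $\phi(0)=0$ and $\phi\not\equiv0$. We write $\phi'$ for the right derivative. Note that $\phi'(u)\le\phi(u)/u$ and that $\phi(u)/u$ is non-increasing. The letters $c$ and $C$ denote positive constants that may change from line to line.

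\subsection{Selection decompositions}
A \emph{colouring rule} of order $\ell\ge2$ is a vector $(p_{i,\ell})_{i=0}^\ell\in[0,1]^{\ell+1}$ with $p_{0,\ell}=0$ and $p_{\ell,\ell}=1$. Here $p_{i,\ell}$ is the probability that the offspring has the focal type when $i$ of its $\ell$ potential parents do. Put $P_\ell\coloneqq\sum_ip_{i,\ell}b_{i,\ell}$.

\begin{definition}[Selection decomposition]
A selection decomposition $(\beta,p)$ of $d$ consists of rates $\beta_\ell\ge0$ with $|\beta|\coloneqq\sum_{\ell\ge2}\beta_\ell<\infty$ and of a colouring rule of each order, such that
\[
d(x)=\sum_{\ell\ge2}\beta_\ell\big(P_\ell(x)-x\big),\qquad x\in[0,1].
\]
\end{definition}

This is the definition in \cite{CHS}, without the bound on $\ell$. The series converges uniformly. Hence a function with a decomposition is continuous, vanishes at $0$ and $1$, and satisfies
\[
-Cx\le d(x)\le C(1-x).
\]
We call such functions \emph{admissible}. Conversely, every admissible function has a decomposition. This follows from \cite{KO,KLS}, and again from Proposition~\ref{prop:log} below.

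A continuous $d$ has \emph{bounded selection} if $|d(x)|\le Cx(1-x)$. Equivalently, both $d$ and $-d$ are admissible.

\subsection{Bernstein duality}
In the ASG of a decomposition, each line splits into $\ell$ lines at rate $\beta_\ell$. Among $n$ lines, each $k$-tuple merges at rate $\lambda_{n,k}\coloneqq\int r^{k-2}(1-r)^{n-k}\Lambda(\mathrm dr)$. The number $L$ of lines is the \emph{leaf process}. We call it \emph{non-explosive} if, from every initial state, it almost surely makes finitely many jumps in finite time.

The \emph{Bernstein coefficient process} $V$ of \cite{CHS} jumps from $v=(v_i)_{i=0}^n$, $n\ge1$, to $S^{n,\ell}v\in\R^{n+\ell}$ at rate $n\beta_\ell$, and to $C^{n,k}v\in\R^{n-k+2}$ at rate $\binom nk\lambda_{n,k}$. Here
\begin{align*}
(S^{n,\ell}v)_i&=\E\big[p_{K,\ell}\,v_{i+1-K}+(1-p_{K,\ell})\,v_{i-K}\big],\\
(C^{n,k}v)_i&=\tfrac{i}{n-k+1}v_{i+k-1}+\big(1-\tfrac{i}{n-k+1}\big)v_i,
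\end{align*}
where $K$ counts the marked items among $\ell$ drawn without replacement from $n+\ell-1$ items, of which $i$ are marked. The process $\dim(V)-1$ is the leaf process. Set $H(x,v)\coloneqq\sum_iv_ib_{i,n}(x)$.

\begin{theorem}[Bernstein duality]\label{thm:dual}
Let $(\beta,p)$ be a selection decomposition of $d$ whose leaf process is non-explosive. Then the martingale problem for $(\cA,C^2([0,1]))$ is well posed, and for all $x$, $v$ and $t\ge0$,
\begin{equation}\label{eq:dual}
\E_x\big[H(X_t,v)\big]=\E_v\big[H(x,V_t)\big].
\end{equation}
\end{theorem}

The hypothesis is necessary. If $V$ explodes at time $\zeta$ and is killed there, then for $v=(1,\dots,1)$ the two sides of \eqref{eq:dual} are $1$ and $\P_v(\zeta>t)$. The drifts to which the duality of \cite{CHS} extends are therefore the following.

\begin{definition}
A drift \emph{has a $\Lambda$-ASG} if one of its selection decompositions has a non-explosive leaf process.
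\end{definition}

Our negative results concern this notion. They say nothing about dual processes of other forms.

\subsection{Optimal selection decompositions}
For $u\ge0$, we measure the branching, the roughness of the drift and the coalescence at scale $u$ by
\begin{gather*}
\phi_\beta(u)\coloneqq\sum_{\ell\ge2}\beta_\ell\min\{\ell-1,u\},\qquad
\phi_d(u)\coloneqq\int_0^uE_{\lfloor\sqrt v\rfloor}(d)\dd v,\\
\psi(u)\coloneqq\int_{[0,1]}\min\{u,1/r\}\,\Lambda(\mathrm dr).
\end{gather*}
These functions belong to $\cK$ when $\beta\ne0$ and $d\not\equiv0$. The limit $\phi_\beta(\infty)$ is the effective branching rate $b(\beta)$ of \cite{CHS}. Also, $\phi_d(n^2)=\sum_{k<n}(2k+1)E_k(d)$ and $\phi_{\sigma d}=|\sigma|\phi_d$. The next result answers (Q1).

\begin{theorem}[Optimal decompositions]\label{thm:opt}\leavevmode
\begin{enumerate}
\item Every selection decomposition of $d$ satisfies $\phi_\beta\ge\phi_d/28$.
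\item If $d$ has bounded selection, then it has a selection decomposition with
\[\phi_\beta(u)\le6000\,\phi_d(u)+C\log(2+u)\qquad\text{for all }u\ge0,\]
where $C$ depends on $d$.
\end{enumerate}
\end{theorem}

\subsection{The drifts that have an ancestral selection graph}
We begin with (Q2).

\begin{theorem}[Duality for every $\Lambda$]\label{thm:all}
Let $d\not\equiv0$ have bounded selection. The following are equivalent.
\begin{enumerate}
\item $d$ has a $\Lambda$-ASG for every $\Lambda$.
\item $d$ has a $\Lambda$-ASG for some $\Lambda$ with $\psi(u)=O(\log u)$.
\item $\displaystyle\sum_{n\ge1}\Big(n\sum_{k=0}^n(k+1)E_k(d)\Big)^{-1}=\infty$.
\end{enumerate}
\end{theorem}

The bound on $\psi$ in (2) holds for all coalescents with dust, and for the Bolthausen--Sznitman coalescent. Condition (3) holds whenever $E_k(d)=O(k^{-2})$, for instance when $d'$ is Lipschitz.

For (Q3), fix $\Lambda$ and let $\phi\in\cK$. If $\phi(u)\ge\psi(u)$, let $y(u)\le u$ be the smallest solution of $\phi(y)=\psi(u)$. For $u\ge1$ define
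\[
\theta(u)\coloneqq\begin{cases}\phi'(u)/\psi(u),&\phi(u)<\psi(u),\\ 1/y(u),&\phi(u)\ge\psi(u),\end{cases}
\]
and
\begin{equation}\label{eq:I}
h(u)\coloneqq\max_{1\le w\le u}\frac1w\min\Big\{1,\frac{\psi(w)}{\phi(w)}\Big\}e^{-\int_w^u\theta},\qquad
I(\phi)\coloneqq\int_1^\infty\frac{h(u)}{\psi(u)}\dd u.
\end{equation}

\begin{theorem}[Duality for a given $\Lambda$]\label{thm:main}
Let $\Lambda$ be arbitrary and let $d\not\equiv0$ be continuous.
\begin{enumerate}
\item If $d$ has a $\Lambda$-ASG, then $I(\phi_d/420)=\infty$.
\item If $d$ has bounded selection and $I(2\cdot10^5\phi_d)=\infty$, then $d$ has a $\Lambda$-ASG.
\item The drift $\sigma d$ has a $\Lambda$-ASG for every $\sigma\in\R$ if and only if $d$ has bounded selection and $I(\sigma\phi_d)=\infty$ for every $\sigma>0$.
\end{enumerate}
\end{theorem}

Let $\sigma_c\coloneqq\sup\{\sigma\ge0:\sigma d\text{ has a $\Lambda$-ASG}\}$ be the critical selection strength. Under bounded selection, the theorem determines $\sigma_c$ up to an absolute factor. In particular, it decides whether $\sigma_c$ is zero, positive and finite, or infinite. With a diffusive component we obtain $\sigma_c$ exactly, without assuming bounded selection.

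\begin{theorem}[Exact threshold]\label{thm:kingman}
Assume $\Lambda(\{0\})>0$. Let $d$ be admissible, and set
\[
\kappa(d)\coloneqq\liminf_{n\to\infty}\frac1{\log\log n}\sum_{k=1}^n\frac{E_k(d)}k .
\]
Then $d$ has a $\Lambda$-ASG if $8\kappa(d)<\Lambda(\{0\})$, and it has none if $8\kappa(d)>\Lambda(\{0\})$.
\end{theorem}

By Jackson's theorem, $\kappa(d)=0$ whenever the modulus of continuity of $d$ is $o(1/\log(1/\delta))$. This includes all H\"older functions.

\begin{corollary}[Examples]\label{cor:ex}\leavevmode
\begin{enumerate}
\item Let $\Lambda=\mathrm{Beta}(2-\alpha,\alpha)$ with $1<\alpha<2$. Every drift with bounded selection and $E_k(d)=o(k^{2\alpha-4})$ has a $\Lambda$-ASG.
\item Let $\Lambda=\mathrm{Beta}(2-\alpha,\alpha)$ with $0<\alpha<2$, and let $d(x)=\sigma x(1-x)|2x-1|^\xi$ with $0<\xi<2$ and $\sigma\neq0$. Then $d$ has a $\Lambda$-ASG if $\xi>4-2\alpha$, and none if $\xi<4-2\alpha$. If $\xi=4-2\alpha$, it has one for small $|\sigma|$ and none for large $|\sigma|$.
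\item Let $\Lambda(\{0\})>0$ and $d(x)=\sigma x(1-x)/\log(e/|2x-1|)$. Then $d$ has a $\Lambda$-ASG if $|\sigma|<\Lambda(\{0\})$, and none if $|\sigma|>\Lambda(\{0\})$.
\end{enumerate}
\end{corollary}

Bounded selection cannot be replaced by admissibility in Theorem~\ref{thm:all}, nor in Theorem~\ref{thm:main}(2).

\begin{proposition}\label{prop:unb}
There is an admissible $d$ with $E_k(d)=O(k^{-2})$ such that, whenever $\sigma>0$ and $\psi(u)=O(\log u)$, the drift $\sigma d$ has no $\Lambda$-ASG.
\end{proposition}

\subsection{Minimality}
Let $d$ be a polynomial of degree $m$, and consider decompositions with $\beta_\ell=0$ for $\ell>m$. Following \cite{CHS}, such a decomposition is \emph{$b$-minimal} if it minimises $b(\beta)=\sum_\ell(\ell-1)\beta_\ell$. A \emph{thinning} is a lower-triangular stochastic $m\times m$ matrix $\mathbb T$; it acts by $(\mathbb T\beta)_\ell=\sum_{k\ge\ell}\beta_k\mathbb T_{k,\ell}$. The decomposition is \emph{graph-minimal} if the identity is the only thinning for which $\mathbb T\beta$ is the rate vector of a decomposition of $d$.

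It is proved in \cite{CHS} that $b$-minimal decompositions are graph-minimal and that the converse holds for $m\le3$. The converse is conjectured there for all $m$.

\begin{theorem}\label{thm:min}
For every $m\ge4$, some polynomial of degree $m$ has a graph-minimal selection decomposition that is not $b$-minimal.
\end{theorem}

\subsection{Open questions}
Three cases are not settled here.
\begin{enumerate}
\item When $\Lambda(\{0\})=0$ and $0<\sigma_c<\infty$, what is the exact value of $\sigma_c$?
\item What happens in Theorem~\ref{thm:kingman} when $8\kappa(d)=\Lambda(\{0\})$?
\item When $\Lambda(\{0\})=0$, which admissible drifts with unbounded selection have a $\Lambda$-ASG? Proposition~\ref{prop:unb} shows that the test of Theorem~\ref{thm:main} is then only necessary.
\end{enumerate}

\section{From drifts to selection decompositions}\label{s3}

Throughout this section $x=\sin^2\omega$. If $\deg Q\le k$, then $Q(\sin^2\omega)$ is a trigonometric polynomial of degree at most $2k$. The inequalities of Bernstein and Markov \cite[Ch.~4]{DL} give
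\[
\|\partial_\omega Q\|\le2k\|Q\|,\qquad\|\partial_\omega^2Q\|\le4k^2\|Q\|,\qquad\|Q'\|\le2k^2\|Q\|.
\]

\subsection{Bernstein coefficients and best approximation}
The first two lemmas say that bounded Bernstein coefficients in degree $n$ correspond to ordinary degree of order $\sqrt n$. Estimates of this kind are classical. The truncation of a random walk in the first proof is the device that Newman and Rivlin \cite{NR} used for monomials.

\begin{lemma}\label{lem:atom}
Let $P=\sum_ip_ib_{i,\ell}$ with all $p_i\in[0,1]$. Then $\|\partial_\omega P\|\le\sqrt\ell$ and
\[E_k(P)\le\min\big\{\tfrac12,\sqrt2\,e^{-k^2/(4\ell)}\big\}.\]
\end{lemma}

\begin{proof}
Let $\Psi(\omega)\coloneqq(\cos\omega,\sin\omega)^{\otimes\ell}\in(\mathbb C^2)^{\otimes\ell}$. Let $D$ be the diagonal operator that multiplies the basis vector indexed by $z\in\{0,1\}^\ell$ by $p_{z_1+\dots+z_\ell}-\frac12$. Then $D$ has norm at most $\frac12$, and $P(\sin^2\omega)-\frac12=\langle D\Psi,\Psi\rangle$.

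We have $(\cos\omega,\sin\omega)=2^{-1/2}(e^{\mathrm i\omega}f_++e^{-\mathrm i\omega}f_-)$, where $f_\pm=2^{-1/2}(1,\mp\mathrm i)$ are orthonormal. Hence $\Psi=\sum_je^{\mathrm ij\omega}\Psi_j$ with orthogonal vectors $\Psi_j$. Moreover $|\Psi_j|^2=\P(S_\ell=j)$, where $S$ is a simple random walk. Thus $|\Psi'|^2=\ell$, which gives the derivative bound.

Let $\tilde\Psi$ be the sum restricted to $|j|\le k$. By Hoeffding's inequality,
\[
|\langle D\Psi,\Psi\rangle-\langle D\tilde\Psi,\tilde\Psi\rangle|\le|\Psi-\tilde\Psi|=\P(|S_\ell|>k)^{1/2}\le\sqrt2\,e^{-k^2/(4\ell)}.
\]
All the indices $j$ have the same parity. So $\langle D\tilde\Psi,\tilde\Psi\rangle$ is a real trigonometric polynomial of degree at most $k$ in $2\omega$. Its even part approximates $P-\frac12$ at least as well, and is a polynomial of degree at most $k$ in $\cos2\omega=1-2x$. Finally, $\|P-\frac12\|\le\frac12$.
\end{proof}

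\begin{lemma}\label{lem:coef}
If $\deg Q\le k$ and $n\ge4k^2\ge4$, then $|Q[i,n]|\le2\|Q\|$ for all $i$.
\end{lemma}

\begin{proof}
Since $\partial_\omega^2Q=4x(1-x)Q''+2(1-2x)Q'$, we have $\|x(1-x)Q''\|\le2k^2\|Q\|$. For $z$ between $x$ and $y$,
\[\frac{|y-z|}{z(1-z)}\le\frac{|y-x|}{x(1-x)}.\]
Taylor's formula therefore gives
\[|Q(y)-Q(x)-Q'(x)(y-x)|\le2k^2\|Q\|\frac{(y-x)^2}{x(1-x)}.\]
Averaging over $ny\sim\mathrm{Bin}(n,x)$ yields $\|\mathrm B_nQ-Q\|\le\frac12\|Q\|$. The operator $\mathrm B_n$ preserves the polynomials of degree at most $k$. It is thus invertible on this space, with inverse of norm at most $2$. The coefficients of $Q$ are the values $(\mathrm B_n^{-1}Q)(i/n)$.
\end{proof}

The next lemma lets us treat the two boundary points separately, at no cost in the rates. Put $\bar d(x)\coloneqq-d(1-x)$. Then $E_k(\bar d)=E_k(d)$, and $\bar d$ is admissible, or has bounded selection, exactly when $d$ does.

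\begin{lemma}\label{lem:glue}
Let $d(0)=d(1)=0$, let $n_j\ge1$, and let $\nu_j>0$ be summable. Suppose that
\[d(x)+cx=\sum_jF_j(x),\qquad\bar d(x)+cx=\sum_j\bar F_j(x),\]
where $F_j$ and $\bar F_j$ are polynomials whose Bernstein coefficients in degree $n_j$ lie in $[0,\nu_j]$. Then $d$ has a selection decomposition with $\beta_\ell=\sum_{j:\,n_j=\ell-1}\nu_j$.
\end{lemma}

\begin{proof}
Evaluating at $0$ shows that $F_j(0)=\bar F_j(0)=0$. The polynomial
\[G_j(x)\coloneqq(1-x)\frac{F_j(x)}{\nu_j}+x\Big(1-\frac{\bar F_j(1-x)}{\nu_j}\Big)\]
has coefficients in $[0,1]$ in degree $n_j+1$. Also $G_j(0)=0$ and $G_j(1)=1$, so these coefficients form a colouring rule. We have
\[
\sum_j\nu_j(G_j(x)-x)=(1-x)(d(x)+cx)-x(c(1-x)-d(x))=d(x).
\]
Rules of the same order are merged by taking their weighted average.
\end{proof}

\subsection{Optimal decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(1)]
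Each $E_k$ is a continuous seminorm, so $\phi_d\le\sum_\ell\beta_\ell\phi_{P_\ell-x}$. We have $E_0(P_\ell-x)\le1$, and $E_k(P_\ell-x)=E_k(P_\ell)$ for $k\ge1$. By Lemma~\ref{lem:atom}, $\phi_{P_\ell-x}(u)\le u$ and
\[
\phi_{P_\ell-x}(u)\le1+3\sqrt2\sum_{k\ge1}ke^{-k^2/(4\ell)}\le1+9\sqrt2\,\ell\le28(\ell-1).
\]
Here we bounded the unimodal sum by its integral $2\ell$ plus its maximum $\sqrt{2\ell/e}$.
\end{proof}

For part (2) we expand $d$ in differences of best approximants. We damp these near $0$, so that their negative Bernstein coefficients can be absorbed by an expansion of a fixed multiple of $x$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}(2)]
By scaling, assume $|d(x)|\le x(1-x)$. For $j\ge0$ let $\eps_j\coloneqq4^{-j}$ and $k_j\coloneqq\min\{k\ge0:E_k(d)\le\eps_j\}$. Choose $R_j$ with $\deg R_j\le k_j$ and $\|d-R_j\|\le\eps_j$.

\emph{Step 1: damping.} The function
\[
U_j(x)\coloneqq\prod_{0\le i<j}\cos^2(2^i\omega)=\Big(\frac{\sin 2^j\omega}{2^j\sin\omega}\Big)^2
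\]
is a polynomial in $x$ of degree $2^j-1$. It satisfies
\[0\le U_j\le\min\{1,\eps_j/x\},\qquad 1-U_j\le\sum_{i<j}\sin^2(2^i\omega)\le x/\eps_j.\]
Put $Q_j\coloneqq(1-U_j)^2R_j$. Then $Q_0=0$, and
\[
|d-Q_j|\le2xU_j+\eps_j\le3\eps_j,\qquad|Q_j|\le(x+\eps_j)\min\{1,x/\eps_j\}^2\le2x^2/\eps_j.
\]
So $d=\sum_jD_j$, where $D_j\coloneqq Q_{j+1}-Q_j$ satisfies $|D_j|\le4\eps_j$ and $|D_j|\le10x^2/\eps_j$. Its degree is at most $m_j\coloneqq k_{j+1}+2^{j+2}$.

Let $n=n_j\coloneqq4m_j^2$. Apply Lemma~\ref{lem:coef} to $D_j$ in degree $n$, and to the polynomial $D_j/x^2$ in degree $n-2$. Since $(x^2Q)[i,n]=\frac{i(i-1)}{n(n-1)}Q[i-2,n-2]$, we get
\begin{equation}\label{eq:D}
|D_j[i,n]|\le\eps_j\min\{8,20\mu_i\},\qquad\text{where }\mu_i\coloneqq16^j\frac{i(i-1)}{n(n-1)}.
\end{equation}

\emph{Step 2: an expansion of $x$.} Let $u_m\coloneqq(1-(1-x)^m)/m$ and $\chi_m\coloneqq(1-(1-x)^m)^2$. Then $u_m-u_{2m}=\chi_m/(2m)$. Therefore
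\[
W_j\coloneqq u_{4^j}-u_{4^{j+1}}=\eps_j\big(\tfrac12\chi_{4^j}+\tfrac14\chi_{2\cdot4^j}\big),\qquad\sum_{j\ge0}W_j=x.
\]
For $n\ge2m$, the coefficient $\chi_m[i,n]$ is the probability that a uniform $i$-subset of $\{1,\dots,n\}$ meets both of two given disjoint sets of size $m$.

Take $m=4^j$. Let $Z$ count the pairs in the subset that have one element in each of the two sets. Let $\pi_r$ be the probability that the subset contains $r$ given points. Then $\pi_3\le\pi_2^{3/2}$ and $\pi_4\le\pi_2^2$, so
\[
\E Z=m^2\pi_2=\mu_i,\qquad\E Z^2\le m^2\pi_2+2m^3\pi_3+m^4\pi_4\le\mu_i(1+\sqrt{\mu_i})^2.
\]
By the Cauchy--Schwarz inequality, $\P(Z>0)\ge\frac14\min\{1,\mu_i\}$. As $n_j\ge4^{j+1}$, it follows that
\begin{equation}\label{eq:W}
\tfrac18\eps_j\min\{1,\mu_i\}\le W_j[i,n_j]\le\tfrac34\eps_j .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:D} and \eqref{eq:W}, the coefficients of $F_j\coloneqq D_j+160W_j$ in degree $n_j$ lie in $[0,128\eps_j]$. Moreover $\sum_jF_j=d+160x$. The same construction for $\bar d$ has the same $n_j$. Lemma~\ref{lem:glue} and the bound $n_j\le8k_{j+1}^2+128\cdot4^j$ give a decomposition with
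\[
\phi_\beta(u)=128\sum_j\eps_j\min\{n_j,u\}\le1024\sum_j\eps_j\min\{k_{j+1}^2,u\}+C\log(2+u).
\]
Now $v<k_{j+1}^2$ holds exactly when $E_{\lfloor\sqrt v\rfloor}(d)>\eps_j/4$. The sum of $\eps_j$ over such $j$ is at most $\frac{16}3E_{\lfloor\sqrt v\rfloor}(d)$. Integrating over $v\in[0,u]$ bounds the last sum by $\frac{16}3\phi_d(u)$.
\end{proof}

\subsection{The logarithmic scale}
Against a Kingman component, only the logarithms of the interaction sizes matter. For $u\ge1$ put
\[
J_\beta(u)\coloneqq\sum_\ell\beta_\ell\log\min\{\ell-1,u\}=\int_1^u\frac{\phi_\beta'(v)}v\dd v,\qquad\kappa_\beta\coloneqq\liminf_{u\to\infty}\frac{J_\beta(u)}{\log\log u}.
\]
By monotonicity, $\kappa_\beta=\liminf_nJ_\beta(n^2)/\log\log n$. On this scale we can find the optimal constant.

\begin{proposition}\label{prop:log}
Every admissible $d$ has a selection decomposition. The infimum of $\kappa_\beta$ over its decompositions equals $4\kappa(d)$.
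\end{proposition}

\begin{proof}
\emph{Lower bound.} Splitting the sum at $k=\sqrt\ell$ and using Lemma~\ref{lem:atom}, we find
\[\sum_{k=1}^n\frac{E_k(P_\ell)}k\le\frac14\log\min\{\ell-1,n^2\}+C,\]
with $C$ absolute. Hence $4\sum_{k\le n}E_k(d)/k\le J_\beta(n^2)+C|\beta|$, and so $\kappa_\beta\ge4\kappa(d)$.

\emph{A concentration bound.} Write $\omega(x)=\arcsin\sqrt x$. By Jensen's inequality, the relative entropy of $\mathrm{Ber}(y)$ with respect to $\mathrm{Ber}(x)$ is at least
\[-2\log\cos(\omega(y)-\omega(x))\ge(\omega(y)-\omega(x))^2.\]
For $K\sim\mathrm{Bin}(n,x)$, Chernoff's bound then gives
\begin{equation}\label{eq:ch}
\P\big(|\omega(K/n)-\omega(x)|\ge t\big)\le2e^{-nt^2},\qquad\E|\omega(K/n)-\omega(x)|\le2/\sqrt n.
\end{equation}

\emph{Parameters.} Choose $c$ so that $f\coloneqq d+cx$ and $\bar f\coloneqq\bar d+cx$ are both at least $x$. Let $\eps_0\coloneqq\max\{\|f\|,\|\bar f\|\}$. Fix $\eta\in(0,\frac13]$ and $q\coloneqq1-\eta$. For $j\ge0$ put
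\[
\eps_j\coloneqq\eps_0q^j,\quad\delta_j\coloneqq\eps_j-\eps_{j+1},\quad\tau_j\coloneqq\eta\delta_{j+1},\quad\nu_j\coloneqq\delta_j+\tau_j,\quad c_j\coloneqq2^{-j}\min\{1,\tau_0\}.
\]
Then $c_j\le\tau_j$, $\nu_j\le\eps_0$ and $\sum_j\nu_j\le2\eps_0$. Let $k_j\coloneqq\min\{k\ge1:2E_k(d)\le\eps_{j+2}\}$. With $n_{-1}\coloneqq1$ and a large constant $N$, define
\[
a_j\coloneqq\max\{k_j^2,n_{j-1}\},\qquad n_j\coloneqq\big\lceil N^{j+1}a_j^{1+\eta2^{-j}}\big\rceil,\qquad\Gamma_j\coloneqq4\eps_0\sqrt{a_j}.
\]
The quantity $t_j\coloneqq n_j\tau_j^2/\Gamma_j^2$ is at least $\frac{\eta^4}{16}(Nq^2)^{j+1}a_j^{\eta2^{-j}}$. On the other hand,
\[\log n_j\le(j+1)\log(2N)+2\log a_j,\qquad\log a_j\le\eta^{-1}2^ja_j^{\eta2^{-j}}.\]
We may therefore fix $N$ so large that, for all $j$,
\begin{equation}\label{eq:tj}
t_j\ge16,\qquad2\eps_0n_je^{-t_j/2}\le c_j/2.
\end{equation}

\emph{Construction.} We construct polynomials $F_j$, with coefficients in $[0,\nu_j]$ in degree $n_j$, such that $r_j\coloneqq f-\sum_{i<j}F_i$ satisfies
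\begin{equation}\label{eq:inv}
c_jx\le r_j(x)\le\eps_j .
\end{equation}
This holds for $j=0$. Suppose that it holds for $j$, and write $n=n_j$.

Since $E_k(f)=E_k(d)$ for $k\ge1$, there is $R$ with $\deg R\le k_j$ and $f-\eps_{j+2}\le R\le f$. Then $Q\coloneqq R-\sum_{i<j}F_i$ satisfies $r_j-\eps_{j+2}\le Q\le r_j$. By Bernstein's inequality and Lemma~\ref{lem:atom},
\[\|\partial_\omega Q\|\le2\eps_0k_j+\sum_{i<j}\nu_i\sqrt{n_i}\le\Gamma_j.\]
Put
\[G\coloneqq\min\{(Q-2\tau_j)^+,\nu_j\},\qquad F_j\coloneqq\mathrm B_nG.\]
By \eqref{eq:ch} and \eqref{eq:tj}, $\|F_j-G\|\le2\Gamma_j/\sqrt n\le\tau_j/2$. Hence
\[
r_{j+1}\le r_j-G+\tau_j\le\max\{\eps_{j+2}+3\tau_j,\ \eps_j-\delta_j\}\le\eps_{j+1}.
\]

For the lower bound in \eqref{eq:inv} there are two cases. If $r_j(x)\ge\tau_j$, then $r_j(x)-G(x)\ge\tau_j$, so $r_{j+1}(x)\ge\tau_j/2\ge c_{j+1}$.

Suppose instead that $r_j(x)<\tau_j$. Since $Q(0)\le0$, we have $Q(1/n)\le2\Gamma_j/\sqrt n\le\tau_j/2$. Thus $G(K/n)>0$ forces both $K\ge2$ and $|\omega(K/n)-\omega(x)|\ge\tau_j/\Gamma_j$. These events have probabilities at most $n^2x^2$ and $2e^{-t_j}$. Taking the geometric mean and using \eqref{eq:tj},
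\[F_j(x)\le2\eps_0nxe^{-t_j/2}\le c_jx/2.\]
So $r_{j+1}(x)\ge c_{j+1}x$, which completes the induction.

Thus $f=\sum_jF_j$. The same construction applies to $\bar f$ with the same parameters, and Lemma~\ref{lem:glue} gives a decomposition of $d$.

\emph{Upper bound.} The $k_j$ are non-decreasing and $\prod_j(1+\eta2^{-j})\le e^{2\eta}$. By induction,
\[\log n_j\le e^{2\eta}\big(2\log k_j+(j+1)^2\log(2N)\big).\]
Consequently, for every $n\ge1$,
\[
J_\beta(n^2)=\sum_j\nu_j\log\min\{n_j,n^2\}\le2(1+\eta)e^{2\eta}\sum_{k=1}^n\frac1k\sum_{j:\,k<k_j}\delta_j+C .
\]
The condition $k<k_j$ means $\eps_j<2E_k(d)/q^2$. So the inner sum telescopes to at most $2E_k(d)/q^2$. Hence $\kappa_\beta\le4(1+\eta)e^{2\eta}q^{-2}\kappa(d)$, and we let $\eta\to0$.
\end{proof}

\section{Bernstein duality}\label{s4}

We use two identities that are established in the proof of \cite[Thm.~2.14]{CHS}. For $v\in\R^{n+1}$ and any colouring rule of order $\ell$,
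\begin{align*}
(P_\ell(x)-x)\,\partial_xH(x,v)&=n\big[H(x,S^{n,\ell}v)-H(x,v)\big],\\
\cA_\Lambda H(\cdot,v)(x)&=\sum_{k=2}^n\binom nk\lambda_{n,k}\big[H(x,C^{n,k}v)-H(x,v)\big].
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The operator $\cA$ maps $C^2([0,1])$ into $C([0,1])$, annihilates constants, and satisfies the positive maximum principle. So the martingale problem has a solution for each initial law \cite[Thm.~4.5.4]{EK}. Let $X$ be any solution and put $u(t,w)\coloneqq\E[H(X_t,w)]$.

The jumps of $V$ do not increase $\max_i|w_i|$. Hence $u$ is bounded on the countable set of states reachable from $v$. Let $\mathcal B$ be the jump generator of $V$. Since $|\beta|<\infty$, we may sum the identities above to obtain $\cA H(\cdot,w)(x)=\mathcal BH(x,\cdot)(w)$. Therefore
\[u(t,w)=u(0,w)+\int_0^t\mathcal Bu(s,\cdot)(w)\dd s.\]
It follows that $(u(t-s,V_s))_{s\le t}$, stopped when $L$ first exceeds a level $M$, is a bounded martingale. By non-explosion we may let $M\to\infty$, which gives $u(t,v)=\E_v[u(0,V_t)]$. For $X_0=x$ this is \eqref{eq:dual}. For a general initial law it determines the moments of $X_t$, and uniqueness follows from \cite[Thm.~4.4.2]{EK}.
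\end{proof}

\section{Explosion of the leaf process}\label{s5}

\subsection{Lyapunov functions}
The mean rate at which coalescence removes lines is
\[
\gamma_n\coloneqq\sum_{k=2}^n(k-1)\binom nk\lambda_{n,k}=\int_{[0,1]}\frac{nr-1+(1-r)^n}{r^2}\Lambda(\mathrm dr),
\]
where the integrand is $\binom n2$ at $r=0$. The numerator equals $r\sum_{i<n}(1-(1-r)^i)$, and
\[\tfrac i{2n}\min\{1,nr\}\le1-(1-r)^i\le\min\{1,nr\}.\]
Together with dominated convergence, this gives
\begin{equation}\label{eq:gamma}
\tfrac18n\psi(n)\le\gamma_n\le n\psi(n)\quad(n\ge2),\qquad\gamma_n/n^2\to\tfrac12\Lambda(\{0\}).
\end{equation}

For $\phi\in\cK$ and a non-increasing $g:[1,\infty)\to(0,\infty)$, define
\[T_\phi g(u)\coloneqq\int_0^\infty g(u+z)\phi'(z)\dd z .\]
This is non-increasing in $u$. As $g$ and $\phi'$ are non-increasing,
\begin{equation}\label{eq:T}
\int_u^\infty g\phi'\le T_\phi g(u)\le\phi(u)g(u)+\int_u^\infty g\phi',\qquad T_\phi g(u)\ge\phi(z)g(u+z)\quad(z\ge0).
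\end{equation}
Moreover $T_\phi g(u)=\int_0^{g(u)}\phi(z_t)\dd t$, where $z_t\in[0,\infty]$ is the length of $\{z>0:g(u+z)>t\}$. Hence, for $C\ge0$,
\begin{equation}\label{eq:mono}
\phi_1\le\phi_2+C\quad\Longrightarrow\quad T_{\phi_1}g\le T_{\phi_2}g+Cg .
\end{equation}

In this section $\beta\ne0$, since otherwise $L$ cannot explode. Let $\cL$ be the generator of $L$. The branching part of $\cL$ maps a primitive of $g$ to $nT_{\phi_\beta}g(n)$. Put
\[\Delta(n)\coloneqq nT_{\phi_\beta}g(n)-\gamma_ng(n).\]

\begin{lemma}\label{lem:lyap}\leavevmode
\begin{enumerate}
\item If $\int_1^\infty g=\infty$ and $\Delta(n)\le C(1+ng(n))$ for all $n$, then $L$ is non-explosive.
\item Suppose that $\int_1^\infty g<\infty$, that $g$ is locally Lipschitz with $g'(u)=o(u^{-2})$, and that $\liminf_n\Delta(n)>0$. Then $L$ explodes with positive probability from every large initial state.
\end{enumerate}
\end{lemma}

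\begin{proof}
(1) Let $F(n)\coloneqq g(1)+\int_1^ng$. Then $F(n)\ge ng(n)$ and $F(n)\to\infty$. By concavity, $\cL F\le\Delta\le CF$. So $e^{-Ct}F(L_t)$, stopped on exceeding any level, is a supermartingale. This excludes explosion.

(2) Let $G(u)\coloneqq\int_u^\infty g$ and $G_0\coloneqq\min\{G,G(n_0)\}$. For $n\ge n_0$ and $1\le j<n$, we claim that
\[G_0(n-j)-G_0(n)\le jg(n)+\eps j^2/n^2,\]
where $\eps\to0$ as $n_0\to\infty$. For $j\le n/2$ this follows from Taylor's formula and $g'(u)=o(u^{-2})$. For $j>n/2$, the left side is at most $G(n_0)\le4G(n_0)j^2/n^2$.

Since $\sum_kk(k-1)\binom nk\lambda_{n,k}=n(n-1)\Lambda([0,1])$, we obtain
\[\cL G_0(n)\le-\Delta(n)+\eps\Lambda([0,1])\le-c\qquad(n\ge n_0),\]
provided $n_0$ is large. Let $\tau$ be the first time at which $L\le n_0$, and let $\zeta$ be the explosion time. For $n>n_0$, optional stopping gives $\E_n[\tau\wedge\zeta]\le G(n)/c$ and $\P_n(\tau<\zeta)\le G(n)/G(n_0)<1$. Hence $\P_n(\zeta<\infty)>0$.
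\end{proof}

\subsection{An integral test}
Fix $\phi\in\cK$, and let $\theta$ and $h$ be as in \eqref{eq:I}. Put
\[g\coloneqq\frac h\psi,\qquad g_0(u)\coloneqq\frac1{u\max\{\phi(u),\psi(u)\}}.\]
Then $I(\phi)=\int_1^\infty g$ and $g\ge g_0$. For $v\ge u$, the definition of $h$ gives
\begin{equation}\label{eq:g}
\frac{h(u)e^{-\int_u^v\theta}}{\psi(v)}\le g(v)\le\max\Big\{\frac{h(u)e^{-\int_u^v\theta}}{\psi(v)},\ g_0(u)\Big\}.
\end{equation}
In particular, $g$ is non-increasing.

We need two properties of $\theta$. First, if $z\le u$ and $\phi(z)\ge\psi(u)$, then $y(u)\le z$. Since $\theta(u)=\phi(y(u))/(y(u)\psi(u))$, it follows that
\begin{equation}\label{eq:th}
\theta(u)\ge\frac{\phi(z)}{z\psi(u)}\ge\frac{\phi'(z)}{\psi(u)}.
\end{equation}
In particular, $\theta\ge\phi'/\psi$ everywhere. Second, if $\phi(u)\ge\psi(u)$, then $\theta(v)\le1/y(u)$ for all $v\ge u$. Indeed, either $y(v)\ge y(u)$, or $\phi(v)<\psi(v)$ and $\theta(v)\le1/v$.

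\begin{lemma}\label{lem:two}
For $u\ge1$ we have $T_\phi g(u)\le4h(u)+3/u$. If $I(\phi)<\infty$, then also $T_\phi g(u)\ge\frac17\max\{h(u),1/u\}$.
\end{lemma}

\begin{proof}
\emph{Upper bound, $z\ge u$.} This part of the integral defining $T_\phi g(u)$ is at most $\int_u^\infty g\phi'$. On the closed set $\{g=g_0\}$, which contains $1$, we have $g(v)\phi'(v)\le v^{-2}$. On a component $(w,w')$ of its complement, $he^{\int\theta}$ is constant, so $g\phi'\le h\theta=-h'$ almost everywhere. A component that contains $u$ therefore contributes at most $h(u)$. A component with $w\ge u$ contributes at most
\[
\min\{h(w),\ g_0(w)\phi'(w)(w'-w)\}\le\frac1w\min\Big\{1,\frac{w'}w-1\Big\}\le2\Big(\frac1w-\frac1{w'}\Big).
\]
Altogether, $\int_u^\infty g\phi'\le h(u)+2/u$.

\emph{Upper bound, $z<u$.} By \eqref{eq:g}, this part is at most
\[
\phi(u)g_0(u)+h(u)\int_0^u\frac{\phi'(z)}{\psi(u+z)}e^{-\int_u^{u+z}\theta}\dd z .
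\]
The first term is at most $1/u$. By \eqref{eq:th}, the values of $z$ with $\phi(z)\ge\psi(u+z)$ contribute at most
\[\int_0^u\theta(u+z)e^{-\int_u^{u+z}\theta}\dd z\le1\]
to the integral. The other values satisfy $\phi(z)<2\psi(u)$, so they contribute at most $2$. This proves the upper bound.

\emph{Lower bound, $\phi(u)\ge\psi(u)$.} Use the last inequality in \eqref{eq:T}. The choice $z=u$ gives $T_\phi g(u)\ge\phi(u)g_0(2u)\ge1/(4u)$. The choice $z=y(u)$, with \eqref{eq:g} and the second property of $\theta$, gives
\begin{equation}\label{eq:2e}
T_\phi g(u)\ge\frac{\psi(u)h(u)e^{-1}}{\psi(2u)}\ge\frac{h(u)}{2e}.
\end{equation}

\emph{Lower bound, $\phi(u)<\psi(u)$.} Now $h(u)\ge1/u$. Let $w\coloneqq\inf\{v>u:\phi(v)\ge\psi(v)\}$ and $\rho\coloneqq e^{-\int_u^w\theta}$. By \eqref{eq:T} and \eqref{eq:g},
\[T_\phi g(u)\ge\int_u^wh\theta\ge(1-\rho)h(u).\]
If $w=\infty$, then $\rho=0$. Otherwise we would have $g(v)\ge c/\psi(v)\ge c/v$, contradicting $I(\phi)<\infty$. If $w<\infty$, then \eqref{eq:2e} gives $T_\phi g(u)\ge T_\phi g(w)\ge\rho h(u)/(2e)$. In both cases $(1+2e)T_\phi g(u)\ge h(u)$, and $1+2e<7$.
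\end{proof}

\begin{proposition}\label{prop:test}
Let $\phi\in\cK$.
\begin{enumerate}
\item If $I(\phi)=\infty$ and $\phi_\beta\le\phi/32+C$, then $L$ is non-explosive.
\item If $I(\phi)<\infty$ and $\phi_\beta\ge15\phi$, then $L$ is explosive.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:mono} and Lemma~\ref{lem:two}, $T_{\phi_\beta}g(n)\le\frac18\psi(n)g(n)+1/n+Cg(n)$. By \eqref{eq:gamma}, Lemma~\ref{lem:lyap}(1) applies.

(2) The function $g$ may decrease abruptly, so we average it. Let
\[\tilde g(u)\coloneqq\int_1^2g(su)\dd s=\frac1u\int_u^{2u}g.\]
This function is non-increasing and integrable, and $|\tilde g'(u)|\le2g(u)/u$. Since $g$ is monotone and integrable, $ug(u)\to0$. Thus $\tilde g'(u)=o(u^{-2})$.

For $s\in[1,2]$, a change of variables and Lemma~\ref{lem:two} give
\[
\int_0^\infty g(su+sz)\phi'(z)\dd z\ge\frac12T_\phi g(su)\ge\frac1{14}\max\Big\{\psi(u)g(su),\frac1{2u}\Big\}.
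\]
Integrating over $s$, we get $14\,T_\phi\tilde g(u)\ge\psi(u)\tilde g(u)$ and $T_\phi\tilde g(u)\ge1/(28u)$. By \eqref{eq:mono} and \eqref{eq:gamma},
\[nT_{\phi_\beta}\tilde g(n)-\gamma_n\tilde g(n)\ge\tfrac1{28}.\]
So Lemma~\ref{lem:lyap}(2) applies to $\tilde g$.
\end{proof}

When branching dominates, the test reduces to the condition of Schuh and Doney. Write $I_0(\phi)\coloneqq\int_1^\infty\frac{\mathrm du}{u\phi(u)}$.

\begin{lemma}\label{lem:doney}
Let $\phi\in\cK$.
\begin{enumerate}
\item If $I_0(\phi_\beta)=\infty$, then $L$ is non-explosive for every $\Lambda$.
\item If $I_0(\phi)<\infty$, then $\phi(u)/\log u\to\infty$.
\item If $\phi(u)\ge2\psi(u)$ for all large $u$, then $I(\phi)<\infty$ if and only if $I_0(\phi)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $g(u)=1/(u\phi_\beta(u))$, \eqref{eq:T} gives $T_{\phi_\beta}g(n)\le2/n$. Apply Lemma~\ref{lem:lyap}(1).

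(2) We have $\frac{\log u}{2\phi(u)}\le\int_{\sqrt u}^u\frac{\mathrm dv}{v\phi(v)}\to0$.

(3) For large $u$, \eqref{eq:th} gives $\theta(u)\ge2/u$. Also, $u^2\psi(u)g_0(u)=\psi(u)\,u/\phi(u)$ is non-decreasing. So $\psi(u)g_0(u)e^{\int_1^u\theta}$ is eventually non-decreasing, and $g_0\le g\le Cg_0$.
\end{proof}

\subsection{The Kingman component}

\begin{proposition}\label{prop:king}
Assume $\Lambda(\{0\})>0$. The leaf process is non-explosive if $2\kappa_\beta<\Lambda(\{0\})$, and explosive if $2\kappa_\beta>\Lambda(\{0\})$.
\end{proposition}

\begin{proof}
Choose $a>0$ strictly between $\kappa_\beta$ and $\Lambda(\{0\})/2$, and put $g(u)\coloneqq u^{-1}e^{-J_\beta(u)/a}$. Then
\[\int_n^\infty g\phi_\beta'=a\big(ng(n)-e^{-J_\beta(\infty)/a}\big).\]
Since $|\beta|<\infty$, we have $\phi_\beta(n)=o(n)$ and $J_\beta(n)=o(\log n)$.

Suppose that $\kappa_\beta<a<\Lambda(\{0\})/2$. Then
\[\int_1^ug\ge e^{-J_\beta(u)/a}\log u,\]
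and the right side tends to infinity along a subsequence. By \eqref{eq:T} and \eqref{eq:gamma},
\[\Delta(n)\le n^2g(n)\big(a-\tfrac12\Lambda(\{0\})+o(1)\big).\]
This is finite for all $n$ and negative for large $n$, so Lemma~\ref{lem:lyap}(1) applies.

Suppose that $\kappa_\beta>a>\Lambda(\{0\})/2$. Then $g$ is integrable, $J_\beta(\infty)=\infty$, and
\[u^2|g'(u)|=(1+\phi_\beta'(u)/a)\,e^{-J_\beta(u)/a}\to0.\]
By \eqref{eq:T} and \eqref{eq:gamma},
\[\Delta(n)\ge ne^{-J_\beta(n)/a}\big(a-\tfrac12\Lambda(\{0\})+o(1)\big)\to\infty.\]
So Lemma~\ref{lem:lyap}(2) applies.
\end{proof}

\section{Applications: existence of ancestral selection graphs}\label{s6}

\subsection{Proofs of the criteria}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Theorem~\ref{thm:opt}(1), every decomposition satisfies $\phi_\beta\ge15\,\phi_d/420$. If $I(\phi_d/420)<\infty$, they all explode by Proposition~\ref{prop:test}(2).

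(2) Take the decomposition of Theorem~\ref{thm:opt}(2). If $\liminf_u\phi_d(u)/\log u<\infty$, the same holds for $\phi_\beta$. Then $L$ is non-explosive by Lemma~\ref{lem:doney}(1)--(2). Otherwise $\phi_\beta\le6250\,\phi_d+C$, and Proposition~\ref{prop:test}(1) applies with $\phi=2\cdot10^5\phi_d$.

(3) If $d$ and $-d$ have decompositions, then both are admissible, so $d$ has bounded selection. The rest follows from (1), (2) and $\phi_{\sigma d}=|\sigma|\phi_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Substituting $u=v^2$ shows that (3) is equivalent to $I_0(\phi_d)=\infty$. Assume this, and take the decomposition of Theorem~\ref{thm:opt}(2). Either $\liminf_u\phi_\beta(u)/\log u<\infty$, or $\phi_\beta=O(\phi_d)$ at infinity. In both cases $I_0(\phi_\beta)=\infty$, and Lemma~\ref{lem:doney}(1) gives (1). Clearly (1) implies (2).

Finally, suppose that $I_0(\phi_d)<\infty$ and $\psi(u)=O(\log u)$. By Lemma~\ref{lem:doney}(2)--(3), $I(\phi_d/420)<\infty$. By Theorem~\ref{thm:main}(1), $d$ has no $\Lambda$-ASG. Hence (2) implies (3).
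\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kingman}]
Combine Propositions~\ref{prop:log} and~\ref{prop:king}.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
For the Beta measure, $\psi(u)\asymp u^{\alpha-1}$ if $\alpha>1$, and $\psi(u)=O(\log u)$ if $\alpha\le1$.

(1) Suppose, more generally, that $d\not\equiv0$ and that $\limsup_kk^{4-2\alpha}E_k(d)$ is below a small constant depending on $\alpha$. Let $\phi=2\cdot10^5\phi_d$. For large $u$ we then have $\phi(u)<\psi(u)$ and $\theta(u)\le(2-\alpha)/u$. By \eqref{eq:g}, $g(u)\ge c/u$. So $I(\phi)=\infty$, and Theorem~\ref{thm:main}(2) applies.

(2) Jackson's theorem gives $E_k(d)\le C|\sigma|k^{-\xi}$. The existence claims follow from the proof of (1).

For the others, we use the inverse inequality \cite[Ch.~7, Thm.~3.1]{DL}. It states that the second differences with step $1/n$ of $\omega\mapsto d(\sin^2\omega)$ are at most $Cn^{-2}\sum_{k\le n}(k+1)E_k(d)$. At $\omega=\pi/4$ these differences are of order $|\sigma|n^{-\xi}$. Hence $\phi_d(u)\ge c|\sigma|u^{1-\xi/2}$ for large $u$. In each of the remaining cases, $\phi_d/420\ge2\psi$ eventually and $I_0(\phi_d)<\infty$. Apply Lemma~\ref{lem:doney}(3) and Theorem~\ref{thm:main}(1).

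(3) It suffices to show that $E_k(d)\sim1/(8\log k)$ when $\sigma=1$, for then $8\kappa(\sigma d)=|\sigma|$. Fix $\eta\in(0,1)$. Replacing $|2x-1|$ by $\max\{|2x-1|,k^{\eta-1}\}$ increases $d$ by an amount between $0$ and $1/(4(1-\eta)\log k)$. The new function has Lipschitz constant $O(k^{1-\eta})$. By Jackson's theorem,
\[E_k(d)\le\frac1{8(1-\eta)\log k}+O(k^{-\eta}).\]
Conversely, between $\frac12$ and $\frac12+k^{-1-\eta}$ the function $d$ increases by $(1+o(1))/(4(1+\eta)\log k)$. By Bernstein's inequality, its best approximant of degree $k$ changes by only $O(k^{-\eta})$ there. Thus $E_k(d)\ge(1+o(1))/(8(1+\eta)\log k)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unb}]
With $t=\log(e/x)$, let
\[d(x)\coloneqq x(1-x)\,t\sin^2(\log t),\qquad d(0)\coloneqq0.\]
This function is admissible. The first two derivatives of $t\sin^2(\log t)$ are bounded on $[1,\infty)$, so $xd''(x)$ is bounded. The estimate $E_k(d)\le Ck^{-2}\|x(1-x)d''\|$ of \cite[Thms.~2.1.1 and 7.2.1]{DT} gives $E_k(d)=O(k^{-2})$.

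Let $(\beta,p)$ be any decomposition of $\sigma d$. We have $0\le P_\ell\le1$, $P_\ell(0)=0$ and $\|P_\ell''\|\le2\ell^2$. Therefore
\[\frac{P_\ell(x)}x-\frac{P_\ell(y)}y\le\min\Big\{\frac1x,\ \ell^2x\Big\}\qquad(0<y\le x).\]
The zeros of $d$ accumulate at $0$, so we may take $y$ to be one of them. This gives $\sigma d(x)/x^2\le\sum_\ell\beta_\ell\min\{x^{-2},\ell^2\}$. Integrating over $[1/u,1]$, we obtain for large $u$
\[
c\log^2u\le\sigma\int_{1/u}^1\frac{d(x)}{x^2}\dd x\le\sum_\ell\beta_\ell\min\{u,2\ell\}\le4\phi_\beta(u).
\]
If $\psi(u)=O(\log u)$, then $I(\phi_\beta/15)<\infty$ by Lemma~\ref{lem:doney}(3). So $L$ explodes, by Proposition~\ref{prop:test}(2).
\end{proof}

\section{Minimal ancestral structures}\label{s7}

The coefficient of $x^\ell$ in $P_\ell$ is
\[e_\ell(p)\coloneqq\sum_{i=0}^\ell(-1)^{\ell-i}\binom\ell ip_{i,\ell}.\]
Over the colouring rules of order $\ell$, it has a positive maximum and a negative minimum, each attained by exactly one rule. We call these two rules \emph{alternating}.

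\begin{lemma}\label{lem:alt}
If $\beta_2,\dots,\beta_m>0$ and all the colouring rules are alternating, then $(\beta,p)$ is graph-minimal.
\end{lemma}

\begin{proof}
Suppose that $(\mathbb T\beta,p')$ decomposes the same polynomial. We show, by downward induction on $\ell\ge2$, that $\mathbb T_{\ell,\ell}=1$ and that $p'$ and $p$ have the same rule of order $\ell$.

Assume this for all orders above $\ell$. The terms of these orders then cancel, and $(\mathbb T\beta)_\ell=\beta_\ell\mathbb T_{\ell,\ell}$. Comparing the coefficients of $x^\ell$ gives $\mathbb T_{\ell,\ell}\,e_\ell(p')=e_\ell(p)$. As $e_\ell(p)$ is a positive maximum or a negative minimum, this forces $\mathbb T_{\ell,\ell}=1$ and equality of the rules.

Finally, $\mathbb T_{1,1}=1$ for every thinning. So $\mathbb T$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The rules $(0,1,1)$, $(0,0,1,1)$ and $(0,0,1,0,1)$ are alternating. With rates $(\beta_2,\beta_3,\beta_4)=(6,10,3)$ they give the drift
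\begin{multline*}
6(x-x^2)+10(-x+3x^2-2x^3)+3(-x+6x^2-12x^3+7x^4)\\
=7(-x+6x^2-8x^3+3x^4).
\end{multline*}
This decomposition is graph-minimal by Lemma~\ref{lem:alt}, and it has $b(\beta)=35$. The same drift arises from the single rule $(0,0,1,1,1)$ at rate $7$, for which $b(\beta)=21$. This settles $m=4$.

For $m>4$, add to both decompositions an alternating rule of each order $5,\dots,m$, at rate $1$. The resulting drift has degree $m$. The first decomposition is still graph-minimal by Lemma~\ref{lem:alt}, and its effective branching rate still exceeds that of the second by $14$.
\end{proof}

\end{document}
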